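# A short proof that the knot quandle of the twist-spun trefoil is a central extension of a Schläfli quandle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue proved that for $m\ge3$ the knot quandle of the $m$-twist-spun trefoil is a central extension of the Schläfli quandle of the tessellation $\{3,m\}$. We give a short elementary proof. The extension group is generated by the full twist, viewed as a central inner automorphism of the knot quandle. It is non-trivial because $-1\ne1$ in $\mathbb Z/m$. As a complement, we show by elementary means that its order is half the number of triangles of $\{3,m\}$.

## 1. The theorem and previous work

A *quandle* is a non-empty set with an operation $*$ such that each map $S_y\colon x\mapsto x*y$ is an automorphism fixing $y$. We compose maps from right to left. Every quandle homomorphism $f$ satisfies
$$fS_y=S_{f(y)}f. \tag{1}$$

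Fix $m\ge3$. The regular tessellation $\{3,m\}$ tiles the sphere ($m\le5$), the Euclidean plane ($m=6$) or the hyperbolic plane ($m\ge7$) by equilateral triangles, with $m$ at each vertex. Let $r_y$ be the counterclockwise rotation through $2\pi/m$ about a vertex $y$. The *Schläfli quandle* $X$ is the set of vertices with the operation $x*y=r_y(x)$.

The knot quandle of the $m$-twist-spun trefoil has the standard presentation, due to Satoh [9],
$$Q=\langle\, a,c \mid (a*c)*a=c,\ \ S_a^m(c)=c\,\rangle. \tag{2}$$
This means that $a,c$ generate $Q$ and satisfy these relations, and that any pair satisfying them in any quandle is the image of $(a,c)$ under a homomorphism. Inoue [5] also quotes (2), but defines $Q$ through the fibre of the knot. The appendix derives (2) directly from that description.

**Theorem** (Inoue [5, Theorem 6.3]). *For every $m\ge3$, the quandle $Q$ is a central extension of $X$ in the sense of [3]. More precisely, there are an epimorphism $p\colon Q\to X$ and a non-trivial cyclic group $A$ acting on $Q$ such that, for all $x,y\in Q$ and $\lambda\in A$:*

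- **(E0)** *$p(x)=p(y)$ implies $S_x=S_y$;*
- **(E1)** *$(\lambda x)*y=\lambda(x*y)$ and $x*(\lambda y)=x*y$;*
- **(E2)** *$A$ acts freely and transitively on each fibre of $p$.*

### Previous proofs

The cases $m=3,4$ go back to computer calculations of Clark, Saito and Vendramin [1]. I know of two proofs for general $m$.

Inoue [5] first obtains a quandle presentation of $X$ by assembling triangles from elements of a presented quandle (his Lemma 6.4). He matches (2) with the description of $Q$ by the fundamental group of the fibre [4]. He then analyses the consequences of adding one relation to (2). Non-triviality of $A$ rests on the non-triviality of a certain loop $\delta$ in the fibre. He finds $|A|=2,4,10$ for $m=3,4,5$, and asks for $|A|$ when $m\ge6$.

Tanaka and Taniguchi [10, Theorem 3.2] prove that, for every knot $K$, the knot quandle of the $m$-twist spin of $K$ is an extension of the knot $m$-quandle of $K$ by a cyclic group. They use Zeeman's fibration, the description in [4], and results of Winker and of Hoste and Shanahan on branched covers and $m$-quandles. Two more steps are needed to reach the theorem above:

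- The $m$-quandle of the trefoil is identified with $X$ in [10, Lemma 6.1], by quoting Inoue's Lemma 6.4.
- The order of the lifted longitude in the fundamental group of the branched cover is found by geometric arguments.

The second step also answers Inoue's question: $A\cong\mathbb Z$ for $m\ge6$.

### What is new

The contribution is the proof in Section 2. We take $A$ inside the centre of the inner automorphism group of $Q$, which makes (E1) and freeness immediate. The fibres of $p$ are read off from the stabilizer of a vertex. Non-triviality is a product of three $2\times2$ matrices.

The proof needs no quandle presentation of $X$, no analysis of consequences of quandle relations, and no fibration, branched cover or 3-manifold group. Beyond (2), its only topological input is that the sphere and the plane are simply connected. Section 3, which is not needed for the theorem, gives an elementary computation of the known order of $A$. We do not reprove the results of [10] for other knots.

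The ingredients are classical. The lemma below is von Dyck's presentation of a triangle group (see [2]), and we include its Cayley graph proof. The element $z$ is the image of the full twist in the three-strand braid group. Studying a quandle through a transitive group action goes back to Joyce [6]. The quandle in Step 3 is a symplectic quandle [7]. Niebrzydowski and Przytycki [8] used its integral version to describe the quandle of the classical trefoil.

## 2. The proof

Let $v,w,u$ be the vertices of one triangle, in counterclockwise order. Then $r_v(w)=u$ and $r_w(u)=v$, so $r_wr_v(w)=v$. The triangle on the other side of the edge $vw$ gives in the same way
$$r_vr_w(v)=w. \tag{3}$$
Put
$$r=r_v,\qquad s=r_vr_wr_v,\qquad t=r_vr_w=sr^{-1}.$$
The rotation $s$ exchanges $v$ and $w$, so it is the half-turn about the midpoint of $vw$. The rotation $t$ sends $v$ to $w$ and $w$ to $u$, so it permutes $v,w,u$ cyclically.

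**Lemma.** *The group $\Delta$ generated by $r$ and $s$ is transitive on $X$, the stabilizer of $v$ is $\langle r\rangle$, and*
$$\Delta=\langle\, r,s\mid r^m=s^2=(sr^{-1})^3=1\,\rangle .$$

*Proof.* The three relations hold by the description above. An element of $\Delta$ fixing $v$ is a rotation permuting the $m$ edges at $v$, so it is a power of $r$.

Now truncate the tessellation. That is, mark the two trisection points of every edge, and join the $m$ marked points nearest each vertex to form a small $m$-gon. The surface is then tiled by these $m$-gons and by one hexagon in each triangle.

Let $o$ be the marked point of $vw$ nearer to $v$. Only the identity of $\Delta$ fixes $o$. The three neighbours of $o$ are $r^{\pm1}(o)$ and $s(o)$, so the neighbours of $g(o)$ are $gr^{\pm1}(o)$ and $gs(o)$ for every $g\in\Delta$. The edge graph of the new tiling is connected. Hence $g\mapsto g(o)$ identifies it with the Cayley graph of $\Delta$, with the $s$-edges undirected. In particular, $\Delta$ is transitive on the marked points, and hence on $X$.

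A word in $r^{\pm1},s$ that equals $1$ in $\Delta$ traces a closed path in this graph. The surface is simply connected, so the path can be made constant by inserting and deleting backtracks and face boundaries. Backtracks read $rr^{-1}$, $r^{-1}r$ or $ss$. Up to starting point and direction, the $m$-gons read $r^m$ and the hexagons read $(sr^{-1})^3$: the hexagon in $vwu$ has successive vertices $o,\,s(o),\,t(o),\,ts(o),\,t^2(o),\,t^2s(o)$. So the three relations imply all others. ∎

### Step 1. The group $A$

Let $\alpha=S_a$, $\beta=S_c$ and $H=\langle\alpha,\beta\rangle\le\operatorname{Aut}(Q)$. The relations (2) say that $\alpha\beta(a)=c$ and $\alpha^m(c)=c$.

The orbit $Ha$ contains $a$ and $c$. It is a subquandle, because $S_{h(a)}=h\alpha h^{-1}\in H$ for $h\in H$ by (1). Hence $Ha=Q$, and $H$ contains every $S_y$.

The automorphism $\alpha^m$ fixes both generators. Together with (1) for $f=\alpha\beta$ and $y=a$, this gives
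$$\alpha^m=1,\qquad \alpha\beta\alpha=\beta\alpha\beta. \tag{4}$$
Put $\sigma=\alpha\beta\alpha$, and define
$$z=\sigma^2=(\alpha\beta)^3=(\sigma\alpha^{-1})^3,\qquad A=\langle z\rangle. \tag{5}$$
The elements $\sigma$ and $\sigma\alpha^{-1}$ generate $H$, and $z$ is a power of each. So $A$ is central in $H$.

For $\lambda\in A$ we therefore have $S_y\lambda=\lambda S_y$ and $S_{\lambda y}=\lambda S_y\lambda^{-1}=S_y$. This is (E1). If $\lambda$ fixes a point $x$, then it fixes every point of $Hx=Q$. So $A$ acts freely.

### Step 2. The orbits of $A$ are the vertices

By (3) and $r^m=1$, the pair $(v,w)$ satisfies the relations (2). Let $p\colon Q\to X$ be the homomorphism with $p(a)=v$ and $p(c)=w$. By (1),
$$p\alpha=rp,\qquad p\sigma=sp,\qquad pz=s^2p=p. \tag{6}$$
So $p$ induces a map $\bar p\colon Q/A\to X$ on the set of orbits $[x]=Ax$.

By (4), (5) and the Lemma, $r\mapsto\alpha A$ and $s\mapsto\sigma A$ define an epimorphism $\Delta\to H/A$. Thus $\Delta$ acts transitively on $Q/A$, and (6) gives
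$$\bar p(g[a])=g(v)\qquad(g\in\Delta).$$
This map is surjective, since $\Delta$ is transitive on $X$. It is also injective: if $g(v)=g'(v)$, then $g'=gr^k$ for some $k$, and so $g'[a]=g[\alpha^k(a)]=g[a]$.

Hence $p$ is an epimorphism whose fibres are exactly the orbits of $A$. With Step 1, this gives (E2) and (E0).

### Step 3. The group $A$ is non-trivial

On $(\mathbb Z/m)^2$ put $x*y=x+\det(x,y)\,y$. Each $S_y$ fixes $y$ and is linear of determinant $1$, so it preserves $*$. Thus we have a quandle. For the standard basis $e_1,e_2$,
$$S_{e_1}=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad S_{e_2}=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad S_{e_1}S_{e_2}S_{e_1}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
We have $S_{e_1}S_{e_2}(e_1)=e_2$ and $S_{e_1}^m=I$. So there is a homomorphism $f\colon Q\to(\mathbb Z/m)^2$ with $f(a)=e_1$ and $f(c)=e_2$. The third matrix has square $-I$. Since $m\ge3$, (1) gives
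$$f(z(a))=-e_1\ne e_1=f(a).$$
Hence $z\neq1$, and the theorem is proved. ∎

## 3. Complement: the order of $A$

The following values are due to Inoue [5] for $m\le5$, and to Tanaka and Taniguchi [10] for $m\ge6$. Our argument adapts the familiar description of the Heisenberg group by paths and enclosed area.

**Proposition.** *Let $F$ be the number of triangles of $\{3,m\}$. Then $|A|=F/2$. That is, $|A|=2,4,10$ for $m=3,4,5$, and $A\cong\mathbb Z$ for $m\ge6$.*

*Proof.* **Lower bound.** We use finite integral cellular chains of $\{3,m\}$, with the triangles oriented counterclockwise. Every 1-cycle bounds a 2-chain, and we call the sum of the coefficients of that 2-chain the *area* of the cycle. Area is well defined in $\mathbb Z$ if $m\ge6$, and in $\mathbb Z/F$ if $m\le5$. It is additive and $\Delta$-invariant.

Say that a 1-chain $\xi$ *ends at* the vertex $x$ if $\partial\xi=x-v$. Let $Y$ be the set of 1-chains that end at some vertex, modulo cycles of area zero. For $\eta$ ending at $y$, put
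$$\xi*\eta=\eta+r_y(\xi-\eta).$$
Changing $\xi$ by a cycle of area zero does not change the class of the result. Changing $\eta$ by any cycle $\zeta$ changes the result by $\zeta-r_y\zeta$, which has area zero. So $*$ is well defined on $Y$, and $S_\eta$ depends only on $y$.

If $g\in\Delta$ and $\theta$ ends at $g(v)$, then $\xi\mapsto\theta+g\xi$ is a bijection of $Y$. It preserves $*$ because $r_{g(y)}g=gr_y$. Each $S_\eta$ has this form and fixes $\eta$. Hence $Y$ is a quandle.

Let $e$ be the oriented edge $[v,w]$, and put
$$\kappa=(0*e)*0=re-te=[v,u]+[u,w].$$
Both $e$ and $\kappa$ end at $w$, so $S_\kappa=S_e$ and $(0*\kappa)*0=\kappa$. Also $S_0(\xi)=r\xi$, so $S_0^m=1$. Therefore $a\mapsto0$, $c\mapsto\kappa$ defines a homomorphism $Q\to Y$.

This homomorphism intertwines $\sigma$ with $S_0S_eS_0\colon\xi\mapsto\kappa+s\xi$. So it intertwines $z$ with
$$\xi\mapsto\xi+(\kappa+s\kappa).$$
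The cycle $\kappa+s\kappa$ runs clockwise around the two triangles adjacent to $vw$, so its area is $-2$. Thus $z^k=1$ forces $2k=0$ in $\mathbb Z$ or $\mathbb Z/F$, respectively. Hence $A\cong\mathbb Z$ for $m\ge6$, and $|A|\ge F/2$ for $m\le5$.

**Upper bound for $m\le5$.** In the truncated tiling of the sphere, label the directed $r$-edges by $\alpha$. Open each of the $3F/2$ $s$-edges into a bigon. Label both sides of the bigon by $\sigma$, each directed counterclockwise around the hexagon that it borders.

Read counterclockwise, each $m$-gon now gives $\alpha^m=1$, each of the $F$ hexagons gives $(\sigma\alpha^{-1})^3=z$, and each bigon gives $\sigma^{-2}=z^{-1}$. On a sphere, a suitable product of conjugates of the face boundaries, one for each face, is null-homotopic in the edge graph. As $z$ is central, we get $z^{F-3F/2}=1$. So $|A|\le F/2$. ∎

## Appendix. The fibre description of $Q$

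In [5], $Q$ is defined as the fundamental group of the fibre,
$$G=\langle\,\gamma_i\ (i\in\mathbb Z/m)\mid\gamma_i=\gamma_{i+1}\gamma_{i-1}\,\rangle,$$
with the operation $x*y=\varphi(xy^{-1})y$, where $\varphi(\gamma_i)=\gamma_{i+1}$. We check that this quandle has the presentation (2), with $a=1$ and $c=\gamma_1$.

Here $\alpha(x)=\varphi(x)$ and $\beta(x)=\varphi(x)\gamma_2^{-1}\gamma_1=\varphi(x)\gamma_0$, so the relations hold. The map $\alpha^i\beta\alpha^{-i-1}$ is right multiplication by $\gamma_i$, so $a$ and $c$ generate the quandle.

Now let $a',c'$ satisfy the relations in some quandle, and let $Y$ be the subquandle they generate. As in Step 1, the automorphisms $\alpha'=S_{a'}$ and $\beta'=S_{c'}$ of $Y$ satisfy (4). Put $g_i=\alpha'^{\,i}\beta'\alpha'^{\,-i-1}$ for $i\in\mathbb Z/m$. Then
$$g_{i-1}g_{i+1}=\alpha'^{\,i-1}(\beta'\alpha'\beta')\alpha'^{\,-i-2}=g_i,\qquad \alpha'g_i=g_{i+1}\alpha'.$$
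So $q\cdot\gamma_i=g_i(q)$ defines a right action of $G$ on $Y$ by automorphisms, and $\alpha'(q\cdot x)=\alpha'(q)\cdot\varphi(x)$. The map $f(x)=a'\cdot x$ sends $1$ to $a'$ and $\gamma_1$ to $c'$. It is a homomorphism, since
$$f(x)*f(y)=\big((a'\cdot xy^{-1})*a'\big)\cdot y=a'\cdot\varphi(xy^{-1})y=f(x*y).$$
This proves (2).

Finally, $z$ commutes with all right multiplications, since they lie in $H$. So $z$ is left multiplication by
$$z(1)=\sigma(\gamma_1)=\gamma_3\gamma_0=\gamma_2\gamma_1^{-1}\gamma_2^{-1}\gamma_1 .$$
This is Inoue's element $\delta$. Hence the group, the action and the epimorphism of Section 2 are exactly those of [5].
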